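\documentclass[11pt]{article}

\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{natbib}
\bibpunct{(}{)}{;}{a}{,}{,}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\newcommand{\ud}{\,\mathrm{d}}
\newcommand{\R}{\mathbb{R}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\tr}{tr}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newcommand{\introname}{}
\newtheorem*{introthm}{\introname}
\theoremstyle{definition}
\newtheorem{assumption}{Assumption}
\newtheorem{example}{Example}

\begin{document}

\title{An explicit Lyapunov function for coexistence and extinction\\
in stochastic Lotka--Volterra systems}
\author{Claude}
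\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Take a stochastic Lotka--Volterra system with nondegenerate noise, noise-corrected growth rates $\beta$ and a Volterra--Lyapunov stable interaction matrix $A$. Ramirez Osorio recently proved that it has a stationary distribution with all species present exactly when $m=-A^{-1}\beta$ is positive, and that this distribution is then unique, has mean $m$ and is approached exponentially fast in total variation. That proof goes through the persistence theory of Hening and Nguyen. We give a direct proof. On each face of the orthant, a suitable linear combination of the log-densities has constant drift. A closed formula joins these linear functions into one Lyapunov function, and the classical drift criterion for elliptic diffusions does the rest. Neither invasion rates nor invariant measures on the boundary are needed. The same formula gives the long-run behavior when $m$ is not positive, including the borderline cases.
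\end{abstract}

\section{Introduction}\label{sec:intro}

Which members of an ecological community survive when their growth rates fluctuate at random? We study this question for the stochastic Lotka--Volterra system
\begin{equation}\label{eq:SDE}
\ud X_i(t)=X_i(t)\bigl(\alpha+AX(t)\bigr)_i\ud t+X_i(t)\bigl(\Gamma\ud B(t)\bigr)_i,\qquad i=1,\dots,n.
\end{equation}
Here $X$ is the vector of densities, $\alpha$ the vector of growth rates, $A$ the interaction matrix and $B$ a standard Brownian motion. We put $\Sigma=\Gamma\Gamma^\top$ and $\beta_i=\alpha_i-\frac12\Sigma_{ii}$. Following \citet{RO}, we speak of \emph{invariant coexistence} when $X$ has an invariant probability measure on $\R^{n,\circ}_+=(0,\infty)^n$. If this measure is unique and attracts the law of $X(t)$ in total variation from every positive initial state, $X$ is called \emph{strongly stochastically persistent}.

The matrix $A$ is \emph{Volterra--Lyapunov stable} if $DA+A^\top D\prec0$ for some positive diagonal matrix $D$. Without noise, such systems are handled by the Lyapunov function of \citet{Volterra} and \citet{Goh}; see \citet{TA}. With noise, direct Lyapunov arguments give a stationary distribution when the noise is small \citep{Mao}, and the distribution is explicit when $\Sigma$ is suitably matched to $A$ \citep{CMS}. Sharp conditions for general noise have come from the theory of invasion rates \citep{SBA,HN,Benaim}, a stochastic version of the average Lyapunov functions of \citet{Hofbauer}. Using that theory, \citet[Theorems~2 and~3]{RO} proved the two results below for every Volterra--Lyapunov stable $A$ and every $\Sigma\succ0$.

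\renewcommand{\introname}{Criterion for invariant coexistence (Theorem~\ref{thm:main})}
\begin{introthm}
Invariant coexistence holds if and only if $m:=-A^{-1}\beta>0$. The invariant probability measure on $\R^{n,\circ}_+$ is then unique and ergodic, has mean $m$, and attracts the law of $X(t)$ exponentially fast in total variation from every positive initial state.
\end{introthm}

\renewcommand{\introname}{Behavior when coexistence fails (Theorem~\ref{thm:saturated})}
\begin{introthm}
Let $\bar x$ be the unique vector with $\bar x\ge0$, $\beta+A\bar x\le0$ and $\bar x^\top(\beta+A\bar x)=0$. From every positive initial state, almost surely, the time average of $X$ tends to $\bar x$, $\log X_i(t)/t$ tends to $(\beta+A\bar x)_i$, and the occupation measures converge to the stationary distribution of the species present in $\bar x$.
\end{introthm}

The proof of the first result in \citet{RO} computes the means of the ergodic measures on the boundary of the orthant and shows, by a quadratic identity, that their invasion rates have a positive $m$-weighted sum. The passage from there to ergodicity is supplied by the persistence theorem of \citet[Theorem~1.1]{HN}, which carries most of the analysis. The second result draws in addition on the extinction theory in Section~5 of that paper.

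We prove both results without this theory. After a rescaling that makes $D=I$, and in the variables $y_i=\log x_i$, the first one follows from a pointwise bound on the drift of
\begin{equation}\label{eq:W-intro}
W(y)=\delta\sum_{i=1}^n e^{y_i}-m^\top y+\sum_{J\subseteq\{1,\dots,n\}}\frac{(v^J)^\top y}{\bigl(1+\sum_{i\in J}y_i^2\bigr)^{\eps}} .
\end{equation}
The constants $\delta$ and $\eps$ are small, and the vectors $v^J$ come from linear equations involving only $A$ and $m$. The first two terms form a function of Volterra's type, and the last is a sublinear correction. On each proper face of the orthant, some linear function of $y$ has constant negative drift (Lemma~\ref{lem:face}). The correction makes the gradient of the last two terms close to an average of the gradients of these linear functions, and its Hessian is uniformly small (Lemma~\ref{lem:glue}). This is why the size of the noise does not matter.

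Patching together local Lyapunov functions is an old method, used for random walks in an orthant \citep{FMM} and for noise-induced stabilization \citep{AKM}. Related drift conditions for reflected and softly reflected Brownian motions are due to \citet{DW} and \citet{Tang}. The average we use is the extension of a set function of \citet{Lovasz}, in its M\"obius form. The weights $m$ come from \citet{RO}, and Lemma~\ref{lem:face} is a dual form of the quadratic identity in that paper. Our contribution is the function \eqref{eq:W-intro} and the proofs that it makes possible.

Section~\ref{sec:model} fixes the setting. Section~\ref{sec:tools} finds the mean of an invariant measure and proves the interpolation lemma. Theorem~\ref{thm:main} is proved in Section~\ref{sec:main} and Theorem~\ref{thm:saturated} in Section~\ref{sec:saturated}. Section~\ref{sec:discussion} compares the argument with earlier ones.

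\section{Setting and preliminaries}\label{sec:model}

\subsection{Notation and standing assumption}

Let $[n]=\{1,\dots,n\}$. Vectors are compared coordinatewise, and $|\cdot|$ is the Euclidean norm. For $K\subseteq[n]$, $\R^K$ is the space of vectors in $\R^n$ that vanish outside $K$, and $x_K$ is the orthogonal projection of $x$ onto it. The face $\R^K_+$ consists of the nonnegative vectors of $\R^K$, and $\R^{K,\circ}_+$ of those that are positive on $K$. We allow $\Gamma$ to be rectangular, so that subcommunities are again systems of the form \eqref{eq:SDE}.

\begin{assumption}\label{ass}
(a) $\Sigma\succ0$. (b) $DA+A^\top D\prec0$ for some positive diagonal matrix $D$.
\end{assumption}

\subsection{Reduction to a negative definite matrix}

As in \citet{RO}, we replace $X$ by $DX$. This replaces $A$ by $AD^{-1}$, whose symmetric part $\frac12D^{-1}(DA+A^\top D)D^{-1}$ is negative definite. It multiplies $m$ and $\bar x$ by $D$ and leaves $\beta$, $\Gamma$ and $\beta+A\bar x$ unchanged, so none of our statements is affected. In all proofs we therefore assume that, for some $\kappa>0$,
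\begin{equation}\label{eq:kappa}
x^\top Ax\le-\kappa|x|^2,\qquad x\in\R^n .
\end{equation}
In particular, $A$ and all its principal submatrices are invertible.

\subsection{Log-densities and well-posedness}

By It\^o's formula, positive solutions of \eqref{eq:SDE} correspond, through $Y_i=\log X_i$, to solutions of
\begin{equation}\label{eq:Y}
Y(t)=Y(0)+t\bigl(\beta+A\bar X(t)\bigr)+\Gamma B(t),\qquad \bar X(t):=\frac1t\int_0^tX(s)\ud s .
\end{equation}
\emph{Whenever $x$ and $y$ appear together, $x_i=e^{y_i}$.} The generator of $Y$ is
\[
\cL f(y)=\nabla f(y)^\top(\beta+Ax)+\tfrac12\tr\bigl(\Sigma\nabla^2f(y)\bigr).
\]
By \eqref{eq:kappa}, the total density $U(y):=\sum_ie^{y_i}$ satisfies
\begin{equation}\label{eq:U}
\cL U=x^\top(\alpha+Ax)\le b-\frac\kappa2\bigl(1+|x|^2\bigr),\qquad b:=\frac{|\alpha|^2}{2\kappa}+\frac\kappa2 .
\end{equation}

\begin{lemma}\label{lem:wp}
Equation \eqref{eq:Y} has a unique global solution for every $Y(0)\in\R^n$.
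\end{lemma}

\begin{proof}
The drift is smooth, so there is a unique solution up to an explosion time $\zeta$. Fix $T>0$. By \eqref{eq:U}, $U(Y(t))+b(T-t)$ is a nonnegative local supermartingale on $[0,\zeta\wedge T)$, so it is almost surely bounded there. Then so is $X$, and by \eqref{eq:Y} so is $Y$. Hence $\zeta>T$.
\end{proof}

\section{Invariant means and interpolation between faces}\label{sec:tools}

The necessity of $m>0$ comes from the fact that stationary log-densities cannot grow linearly, as in \citet[Lemma~2]{RO}. No moment estimate is needed beforehand.

\begin{proposition}\label{prop:mean}
Every invariant probability measure $\pi$ on $\R^{n,\circ}_+$ has mean $m$. In particular, if such a measure exists, then $m>0$.
\end{proposition}

\begin{proof}
Let $X(0)\sim\pi$. The law of $Y(t)$ does not depend on $t$, so \eqref{eq:Y} gives $\beta+A\bar X(t)\to0$, that is, $\bar X(t)\to m$, in probability. For $R>0$, concavity and bounded convergence give
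\[
\int(x_i\wedge R)\,\pi(\mathrm dx)=\E\,\frac1t\int_0^t\bigl(X_i(s)\wedge R\bigr)\ud s\le\E\bigl[\bar X_i(t)\wedge R\bigr]\longrightarrow m_i\wedge R .
\]
Letting $R\to\infty$ shows that $\pi$ has a finite mean. The variables $\bar X(t)$ are then averages of identically distributed integrable variables, so they are uniformly integrable, and $\int x\,\pi(\mathrm dx)=\E\bar X(t)\to m$.
\end{proof}

We turn to the construction used in both theorems. For $\eps\in(0,\frac12]$, $y\in\R^n$ and $\theta\in(0,1)$, define
\[
p_i:=(1+y_i^2)^{-\eps},\qquad K_\theta:=\{i:\ p_i>\theta\},\qquad p_J:=\min_{i\in J}p_i\quad(p_\emptyset:=1).
\]
One may think of $K_\theta$ as the set of species that count as present at the threshold $\theta$. Clearly
\begin{equation}\label{eq:layer}
\int_0^1\mathbf 1\{J\subseteq K_\theta\}\ud\theta=p_J .
\end{equation}
On average, little density lies outside $K_\theta$. Indeed, $1-p_i\le\eps\log(1+y_i^2)\le\eps|y_i|$ and $|y_i|x_i\le1+x_i^2$, so
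\begin{equation}\label{eq:rare}
\int_0^1|x-x_{K_\theta}|\ud\theta\le\sum_i(1-p_i)x_i\le\eps\bigl(n+|x|^2\bigr).
\end{equation}

Suppose that we are given $z\in\R^n$ and a vector $u^K\in\R^K$ for each $K\subseteq[n]$. Put $w^K:=u^K-z$ and
\begin{equation}\label{eq:F}
F(y):=-z^\top y+\sum_{J\subseteq[n]}\frac{(v^J)^\top y}{(1+|y_J|^2)^{\eps}},\qquad
v^J:=\sum_{K\subseteq J}(-1)^{|J\setminus K|}u^K .
\end{equation}
Below, $O(\eps)$ denotes a quantity of norm at most $C\eps$, where $C$ depends on neither $y$ nor $\eps$.

\begin{lemma}\label{lem:glue}
The function $F$ is smooth, its gradient is bounded, and $F(y)=-z^\top y+o(|y|)$ as $|y|\to\infty$ for each fixed $\eps$. Moreover,
\begin{equation}\label{eq:LF}
\cL F(y)=\int_0^1(w^{K_\theta})^\top\bigl(\beta+Ax_{K_\theta}\bigr)\ud\theta+O(\eps)\bigl(1+|x|^2\bigr).
\end{equation}
\end{lemma}

\begin{proof}
Fix $J$, and let $r=(1+|y_J|^2)^{1/2}\ge1$ and $\rho_J=r^{-2\eps}$. Since $v^J\in\R^J$, we have $|(v^J)^\top y|\le|v^J|\,r$. The $J$th term of $F$ is thus at most $|v^J|r^{1-2\eps}=o(|y|)$ in absolute value. Differentiation gives $|\nabla\rho_J|\le2\eps/r$ and $\|\nabla^2\rho_J\|\le8\eps/r^2$, so by the product rule
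\[
\nabla\bigl(\rho_J\,(v^J)^\top y\bigr)=\rho_Jv^J+O(\eps),\qquad \nabla^2\bigl(\rho_J\,(v^J)^\top y\bigr)=O(\eps).
\]
Comparing $|y_J|^2$ with $\max_{i\in J}y_i^2$ gives $n^{-\eps}p_J\le\rho_J\le p_J$, hence $\rho_J=p_J+O(\eps)$.

By M\"obius inversion, $\sum_{J\subseteq K}v^J=u^K$. Summing over $J$ and using \eqref{eq:layer}, we get
\[
\nabla F=-z+\sum_Jp_Jv^J+O(\eps)=\int_0^1w^{K_\theta}\ud\theta+O(\eps),\qquad \nabla^2F=O(\eps).
\]
So $\nabla F$ is bounded and $\cL F=\int_0^1(w^{K_\theta})^\top(\beta+Ax)\ud\theta+O(\eps)(1+|x|)$. By \eqref{eq:rare}, replacing $x$ by $x_{K_\theta}$ in the integral costs $O(\eps)(1+|x|^2)$.
\end{proof}

\section{The criterion for invariant coexistence}\label{sec:main}

We use the standard drift criterion for exponential ergodicity, in the following special case.

\begin{theorem}[{\citealp[Theorem~6.1]{MT}}]\label{thm:MT}
Let $Y$ be a nonexplosive diffusion on $\R^n$ with smooth drift, constant positive definite covariance matrix and generator $\cL$. Suppose that a smooth function $V>0$ tends to infinity as $|y|\to\infty$ and that, for some $\gamma>0$, $\cL V\le-\gamma V$ outside a compact set. Then $Y$ has a unique invariant probability measure $\nu$, and there are $C,\gamma'>0$ such that
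\[
\bigl\|\P_y(Y(t)\in\cdot\,)-\nu\bigr\|_{\mathrm{TV}}\le C\bigl(1+V(y)\bigr)e^{-\gamma't},\qquad y\in\R^n,\ t\ge0 .
\]
\end{theorem}

The general form of this theorem asks that compact sets be petite for a skeleton chain. Here that follows from ellipticity. The diffusion killed on leaving an open ball has a continuous, strictly positive transition density \citep[Ch.~3]{Friedman}, so on any compact subset of the ball the time-one kernel dominates a positive multiple of Lebesgue measure.

The next lemma supplies the vectors to be interpolated.

\begin{lemma}\label{lem:face}
For each $K\subseteq[n]$ there is $u^K\in\R^K$ such that $w^K=u^K-m$ satisfies
\[
(w^K)^\top(\beta+Ax)=(w^K)^\top Aw^K\qquad\text{for all }x\in\R^K .
\]
\end{lemma}

\begin{proof}
The principal submatrices of $A^\top$ are invertible, so we can choose $u^K\in\R^K$ with $(A^\top w^K)_i=0$ for all $i\in K$. Then $(w^K)^\top A$ annihilates $\R^K$. It remains to note that $\beta+Ax=A(x-m)=A(x-u^K)+Aw^K$ and $x-u^K\in\R^K$.
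\end{proof}

\begin{theorem}\label{thm:main}
Under Assumption~\ref{ass}, $X$ has an invariant probability measure on $\R^{n,\circ}_+$ if and only if $m=-A^{-1}\beta>0$. When $m>0$, this measure $\pi$ is unique and ergodic, its mean is $m$, and there is $\gamma'>0$ such that, for every $x\in\R^{n,\circ}_+$ and some $C_x<\infty$,
\[
\bigl\|\P_x(X(t)\in\cdot\,)-\pi\bigr\|_{\mathrm{TV}}\le C_xe^{-\gamma't},\qquad t\ge0 .
\]
In particular, $X$ is then strongly stochastically persistent.
\end{theorem}

\begin{proof}
Proposition~\ref{prop:mean} gives necessity and the value of the mean. Suppose that $m>0$, and define $F$ by \eqref{eq:F} with $z=m$ and the vectors of Lemma~\ref{lem:face}. Since $w^K_i=-m_i$ for $i\notin K$, \eqref{eq:kappa} gives
\[
(w^K)^\top Aw^K\le-c\,\mathbf 1\{K\ne[n]\},\qquad c:=\kappa\min_im_i^2>0 .
\]
By \eqref{eq:LF} and \eqref{eq:layer}, there is therefore a constant $C>0$, independent of $\eps$, with
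\[
\cL F\le-c\,(1-p_{[n]})+C\eps\bigl(1+|x|^2\bigr).
\]
Let $\delta:=2(C+1)\eps/\kappa$ and $W:=F+\delta U$. Adding $\delta$ times \eqref{eq:U}, we obtain
\[
\cL W\le-c\,(1-p_{[n]})+\delta b-\eps\bigl(1+|x|^2\bigr).
\]
Now fix $\eps$ so small that $\delta b<c$. Since $p_{[n]}\to0$ as $|y|\to\infty$,
\begin{equation}\label{eq:drift}
\cL W\le-\eps\bigl(1+|x|^2\bigr)\qquad\text{outside a compact subset of }\R^n .
\end{equation}
Moreover $W(y)=\sum_i(\delta e^{y_i}-m_iy_i)+o(|y|)$, and $\delta e^{y_i}-m_iy_i-m_i|y_i|$ is bounded below. Hence $W\to\infty$ as $|y|\to\infty$.

Since $\nabla W=\nabla F+\delta x$ with $\nabla F$ bounded, we have $\frac12|\Gamma^\top\nabla W|^2\le C'(1+|x|^2)$ for some $C'>0$. Put $\eta:=\eps/(2C')$ and $V:=e^{\eta W}$. Wherever \eqref{eq:drift} holds,
\[
\cL V=\eta V\Bigl(\cL W+\frac\eta2|\Gamma^\top\nabla W|^2\Bigr)\le-\frac{\eta\eps}2\,V .
\]
Theorem~\ref{thm:MT} gives existence, uniqueness and exponential convergence for $Y$, and hence for $X$ on $\R^{n,\circ}_+$. Uniqueness implies ergodicity, since conditioning $\pi$ on an invariant set of measure strictly between $0$ and $1$ would produce a second invariant measure.
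\end{proof}

\section{Long-run behavior when coexistence fails}\label{sec:saturated}

We first recall a classical fact about variational inequalities \citep{LS}. For $M\in\{A,A^\top\}$, $q\in\R^n$ and $K\subseteq[n]$, there is exactly one $u\in\R^K_+$ such that
\begin{equation}\label{eq:VI}
(x-u)^\top(q+Mu)\le0\qquad\text{for all }x\in\R^K_+ .
\end{equation}
Indeed, for $h>0$, \eqref{eq:VI} says that $u$ is the nearest point of $\R^K_+$ to $u+h(q+Mu)$. By \eqref{eq:kappa}, this is a fixed-point equation for a contraction when $h$ is small.

Taking $M=A$, $q=\beta$ and $K=[n]$ gives the \emph{saturated equilibrium}, the unique $\bar x$ with
\begin{equation}\label{eq:xbar}
\bar x\ge0,\qquad\beta+A\bar x\le0,\qquad\bar x^\top(\beta+A\bar x)=0 .
\end{equation}
Let $S:=\{i:\bar x_i>0\}$. Then $S=[n]$ if and only if $m>0$. If $S\ne\emptyset$, the subcommunity $S$ satisfies Assumption~\ref{ass}, and by \eqref{eq:xbar} it has the positive equilibrium $\bar x_S$ in the role of $m$. By Theorem~\ref{thm:main}, $X$ has a unique invariant probability measure $\pi^S$ on $\R^{S,\circ}_+$. For $S=\emptyset$, let $\pi^S$ be the point mass at $0$.

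The counterpart of Lemma~\ref{lem:face} contains a free vector $\xi$, which will serve to test the time average of $X$.

\begin{lemma}\label{lem:face2}
For each $\xi\in\R^n$ and $K\subseteq[n]$ there is $u^K\in\R^K_+$ such that $w^K=u^K-\bar x$ satisfies
\[
(w^K)^\top(\beta+Ax)+\xi^\top(x-\bar x)\le\frac{|\xi|^2}{2\kappa}-\frac\kappa2|w^K|^2\qquad\text{for all }x\in\R^K_+ .
\]
\end{lemma}

\begin{proof}
Let $u=u^K$ solve \eqref{eq:VI} with $M=A^\top$ and $q=\xi-A^\top\bar x$, and write $w=u-\bar x$. By \eqref{eq:xbar}, $w^\top(\beta+A\bar x)=u^\top(\beta+A\bar x)\le0$. The left-hand side is therefore at most
\[
(A^\top w+\xi)^\top(x-\bar x)=(A^\top w+\xi)^\top(x-u)+w^\top Aw+\xi^\top w\le-\kappa|w|^2+|\xi||w| ,
\]
and $|\xi||w|\le|\xi|^2/(2\kappa)+\kappa|w|^2/2$.
\end{proof}

To identify limits of occupation measures we use the theorem of \citet{Ech}; see also \citet[Theorem~4.9.17]{EK}. For a nonexplosive diffusion on $\R^d$ with smooth coefficients and generator $\mathcal G$, it says that a probability measure $\nu$ is invariant if $\int\mathcal Gf\ud\nu=0$ for all $f\in C_c^\infty(\R^d)$.

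\begin{theorem}\label{thm:saturated}
Under Assumption~\ref{ass}, for every $X(0)\in\R^{n,\circ}_+$, almost surely,
\begin{equation}\label{eq:limits}
\frac1t\int_0^tX(s)\ud s\longrightarrow\bar x,\qquad\frac{\log X_i(t)}t\longrightarrow(\beta+A\bar x)_i\le0\quad(i\in[n]),
\end{equation}
and the occupation measures $\Pi_t=\frac1t\int_0^t\delta_{X(s)}\ud s$ converge weakly to $\pi^S$. Thus $X_i(t)\to0$ exponentially fast whenever $(\beta+A\bar x)_i<0$.
\end{theorem}

\begin{proof}
All pathwise statements below hold almost surely.

\emph{Growth bounds.} Let $I(t)=\int_0^t(1+|X(s)|^2)\ud s\ge t$. The local martingale part of $U(Y(t))$ has quadratic variation at most $\|\Sigma\|I(t)$, so it is $o(I(t))$ by the strong law for continuous local martingales. Thus \eqref{eq:U} gives
\[
U(Y(t))+\bigl(\tfrac\kappa2-o(1)\bigr)I(t)\le U(Y(0))+bt .
\]
It follows that $\limsup I(t)/t\le2b/\kappa$ and $U(Y(t))=O(t)$. The first bound and \eqref{eq:Y} give $|Y(t)|=O(t)$, and the second gives $\limsup Y_i(t)/t\le0$.

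\emph{Time averages.} Fix $\xi$ and $\eps$, and define $F$ by \eqref{eq:F} with $z=\bar x$ and the vectors of Lemma~\ref{lem:face2}. We have $\frac\kappa2|w^K|^2\ge c\,\mathbf 1\{S\not\subseteq K\}$, where now $c=\frac\kappa2\min_{i\in S}\bar x_i^2$ (take $c=1$ if $S=\emptyset$). Lemmas~\ref{lem:glue} and~\ref{lem:face2}, with \eqref{eq:layer} and \eqref{eq:rare}, give
\[
\cL F\le\frac{|\xi|^2}{2\kappa}-\xi^\top(x-\bar x)-c\,(1-p_S)+C_\xi\,\eps\bigl(1+|x|^2\bigr),
\]
with $C_\xi$ independent of $\eps$. By the growth bounds, $F(Y(t))=-\bar x^\top Y(t)+o(t)\ge-o(t)$. The martingale part of $F(Y(t))$ is $o(t)$ because $\nabla F$ is bounded. Hence $\liminf\frac1t\int_0^t\cL F(Y(s))\ud s\ge0$, and so
\begin{equation}\label{eq:average}
\limsup_{t\to\infty}\Bigl[\xi^\top\bigl(\bar X(t)-\bar x\bigr)+\frac ct\int_0^t\bigl(1-p_S(Y(s))\bigr)\ud s\Bigr]\le\frac{|\xi|^2}{2\kappa}+\frac{2bC_\xi}\kappa\,\eps .
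\end{equation}
This holds simultaneously for all rational $\xi$ and $\eps$. Drop the nonnegative integral, let $\eps\to0$, and take $\xi$ to be $\pm h$ times the $i$th unit vector. We get $\limsup|\bar X_i(t)-\bar x_i|\le h/(2\kappa)$ for every rational $h>0$. So $\bar X(t)\to\bar x$, and the second limit in \eqref{eq:limits} follows from \eqref{eq:Y}.

\emph{Occupation measures.} By \eqref{eq:limits}, the time average of $|X-X_S|$ tends to $0$. Testing against bounded Lipschitz functions, we see that it suffices to treat the occupation measures of $X_S$, and we may assume $S\ne\emptyset$. Let $\nu_t$ be the occupation measures of $Y_S$ on $\R^S$. For each $\eps$ we have $1-p_S\ge\frac12$ outside a compact subset of $\R^S$. By \eqref{eq:average} with $\xi=0$, the upper limit of the mass that $\nu_t$ puts outside this set is $O(\eps)$. Hence $(\nu_t)_{t\ge1}$ is tight.

Let $\cL^S$ be the generator of the log-densities of the subcommunity $S$, and regard $f\in C_c^\infty(\R^S)$ as a function of $y$ through $y_S$. By It\^o's formula, the time average of $\cL f(Y)$ tends to $0$. Since $\cL f-\cL^Sf=\nabla f^\top A(x-x_S)$, it follows that $\int\cL^Sf\ud\nu_t\to0$. Using a countable $C^2$-dense family of test functions in each ball, we get this for all $f$ at once. By Echeverr\'ia's theorem, every limit point of $\nu_t$ as $t\to\infty$ is invariant for $\cL^S$. By the uniqueness in Theorem~\ref{thm:main}, it is $\pi^S$ written in logarithmic coordinates. Therefore $\Pi_t\to\pi^S$.
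\end{proof}

\section{Discussion}\label{sec:discussion}

Beyond It\^o calculus, our proof of Theorem~\ref{thm:main} uses only Theorem~\ref{thm:MT}. A criterion of that kind is also the final step of the persistence theorem of \citet{HN}. There the drift condition is derived over a long time interval, by averaging over the invariant measures on the boundary. Here it is the pointwise inequality \eqref{eq:drift}, and the proof never considers the process on the boundary.

\subsection{Scope of the argument}

Nondegeneracy of the noise enters only through Theorem~\ref{thm:MT}. Proposition~\ref{prop:mean}, the inequality \eqref{eq:drift} and the two limits \eqref{eq:limits} therefore hold for every matrix $\Gamma$. On the other hand, the construction relies on the per-capita drift being affine, so it does not replace the general theory for other population models. It also involves up to $2^n$ terms, and we have not tried to obtain a good rate of convergence.

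\subsection{Relation to Volterra's function and to invasion rates}

\citet[Section~6.3]{RO} points out that the drift of Volterra's function $\sum_i(x_i-m_i\log x_i)$ need not be negative near the boundary unless the noise is small. The obstacle is the It\^o term $\frac12\sum_i\Sigma_{ii}x_i$, which comes from the curvature of $e^{y_i}$. In $W$ these exponentials have the small coefficient $\delta$ and serve only to control large densities. Their other role, which is to cancel the fluctuating effect of the resident species on $-m^\top y$, is taken over by a correction with a small Hessian.

\begin{example}
For $n=2$ and $D=I$, put $a_1=A_{21}m_2/A_{11}$ and $a_2=A_{12}m_1/A_{22}$. Then $u^{\{1\}}=(m_1+a_1,0)$, $u^{\{2\}}=(0,m_2+a_2)$ and $u^{\{1,2\}}=m$, so
\[
W(y)=\sum_{i=1}^2\Bigl(\delta e^{y_i}-m_iy_i+\frac{(m_i+a_i)\,y_i}{(1+y_i^2)^\eps}\Bigr)-\frac{a_1y_1+a_2y_2}{(1+y_1^2+y_2^2)^\eps} .
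\]
\end{example}

The invasion rates can be read off from Lemma~\ref{lem:face}. Let $m^K\in\R^K$ solve $(\beta+Am^K)_i=0$ for $i\in K$. Putting $x=m^K$ in the lemma gives
\[
m^\top\bigl(\beta+Am^K\bigr)=-(w^K)^\top Aw^K .
\]
When $m^K$ is the mean of a boundary measure, the left-hand side is the weighted invasion rate computed in \citet[Lemma~3]{RO}. Adding $(u^K)^\top y$ to $-m^\top y$ turns this average into a drift that is constant on the whole face, so that there is nothing left to average.

\end{document}
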